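\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\chr}{char}

\title{\bf Tropical Cubic Surfaces from a Product of Two Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof, with no machine computation, of the theorem of Ren, Shaw and Sturmfels that there are two generic types of tropical cubic surfaces. Each surface is built from a product of two trees with five leaves by twelve tropical modifications. Since a line has self-intersection $-1$, each of the twelve curves passes through exactly one vertex of the surface built so far. This gives the face numbers. We also show that the description of the second type holds only in residue characteristic different from~$2$.
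\end{abstract}

\section{Introduction}

The complement $X^0$ of the $27$ lines on a smooth cubic surface $X$ is embedded by its units in a torus of dimension $20$. Over a valued field it has a tropicalization ${\rm trop}(X^0)\subset\R^{20}$, well defined up to translation and called a {\em tropical cubic surface}. Each line $D$ meets ten others. The ten intersection points span a metric tree $T_D$, which appears at infinity on $\trop(X^0)$.

We fix a valued field $K$ of characteristic zero, with residue field $\Bbbk$. Field extensions do not change tropicalizations, so we take $K$ complete and algebraically closed, with value group $\R$. We use the min convention. The tropical moduli space of marked cubic surfaces is the {\em Naruki fan} \cite{HKT,RSS}. Its maximal cones have type (aaab) or (aaaa), according to the types of their four rays. A surface is {\em generic} if it lies over the interior of a maximal cone and its coefficients on the rays of type (a) are distinct. These conditions define $9720$ open {\em chambers}, the same ones as in \cite[\S 3]{RShS}. Our aim is a new proof of the main result of that paper.

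\begin{theorem}[Ren, Shaw and Sturmfels]\label{thm:main}
Generic tropical cubic surfaces have exactly two combinatorial types. Each such surface is contractible, and it is determined by its $27$ labeled metric trees, which have $10$ leaves each. The face numbers are
\[
\begin{array}{c|ccc|ccc}
 & \text{vertices} & \text{edges} & \text{bounded cells} & \text{rays} & \text{flaps} & \text{cones}\\ \hline
{\rm (aaab)} & 78 & 150 & 73 & 216 & 189 & 135\\
{\rm (aaaa)} & 77 & 148 & 72 & 213 & 186 & 135
\end{array}
\]
In type {\rm (aaab)} all trees are trivalent. In type {\rm (aaaa)}, where we assume $\chr\Bbbk\neq2$, three trees have one $4$-valent node each, and all other nodes are trivalent.
\end{theorem}

The numbers refer to the coarsest polyhedral structure, whose existence is part of the proof. Edges are bounded, and ``bounded cells'' are $2$-dimensional. A {\em flap} is an affine copy of $[0,1]\times\R_{\geq0}$, and a {\em cone} is an affine copy of $\R_{\geq0}^2$. The assumption on $\Bbbk$ is not stated in \cite{RShS}, but Remark~\ref{rem:two} shows that the assertion about type (aaaa) is false without it. Characteristic $2$ is also excluded in \cite{HKT} and \cite{CD}.

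The numbers were found in \cite{RShS} by computing the $57$ million cones in the Bergman fan of ${\rm E}_7$, mapping them to the tropical universal family of Hacking, Keel and Tevelev \cite{HKT}, and taking fibers. Cueto and Deopurkar \cite{CD} computed the labeled metric trees over all cones, using {\tt Sage}. Schock \cite{SchW} recovered the dual degenerations of cubic surfaces from the same universal family, by a long analysis of root subsystems of ${\rm E}_7$.

We use neither ${\rm E}_7$ nor the universal family. Removing $15$ suitable lines from $X$ leaves a product of two curves, whose tropicalization has $9$ vertices, $12$ edges and $4$ bounded cells. We remove the other twelve lines one by one. Each tropicalizes to a tree that contains exactly one vertex of the current surface. If that tree has $m$ bounded edges, then the step adds $m$ vertices, $2m$ edges and $m$ bounded cells. The twelve trees have $105$ leaves in total. If they are trivalent, they have $105-36=69$ bounded edges, and
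\[
(9,12,4)\,+\,69\cdot(1,2,1)\,=\,(78,150,73).
\]
In type (aaaa), one $4$-valent node lowers $69$ to $68$.

Several ingredients are due to others. Tropical modifications were introduced by Mikhalkin \cite{Mik}. The idea of applying them to cubic surfaces, and of completing trees by means of an involution, is taken from \cite[\S 4]{RShS}. There the surface is shown to arise from six sufficiently generic points by $18$ modifications of $\R^2$, but its cells are not counted that way. Lemma~\ref{lem:mod} is a variant of \cite[Proposition 4.1]{RShS}, in the spirit of Schock's quasilinear varieties \cite{SchQ}. Local self-intersections and trivalent curves in tropical planes were studied by Brugall\'e and Shaw \cite{BS,Shaw}. We prove what we need of all this. We quote only the description of the Naruki fan, classical facts on the $27$ lines, and textbook material from \cite{BGR,MS}.

Section~\ref{sec:pair} presents a generic surface by a pair of trees, and Section~\ref{sec:trees} finds its $27$ trees. Section~\ref{sec:mod} treats the removal of one line. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cells}.

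\section{Naruki Fan to Pairs of Trees}\label{sec:pair}

We write $X$ as the blow-up of $\PP^1\times\PP^1$ at five points $(x_i,y_i)$. Let $H$ and $H'$ be the classes of the fibers of $x$ and $y$. The $27$ lines are the exceptional curves $E_i$ and
\begin{gather*}
A_i=H-E_i,\qquad B_i=H'-E_i,\qquad C_{ijk}=H+H'-E_i-E_j-E_k,\\
G=-K_X-H,\qquad G'=-K_X-H'.
\end{gather*}
The curve $C_{ijk}$ is the graph of the M\"obius map that takes $x_i,x_j,x_k$ to $y_i,y_j,y_k$. Let $t$ and $t'$ be the metric trees spanned by $x_1,\dots,x_5$ and by $y_1,\dots,y_5$. Trees have {\em nodes}, their unbounded edges are {\em leaves}, and two leaves at a trivalent node form a {\em cherry}.

We recall the Naruki fan from \cite[\S 1]{HKT} and \cite[\S 6]{RSS}. Blowing up six points $(1:d_i:d_i^3)$ in $\PP^2$ gives a $W({\rm E}_6)$-equivariant parametrization of the moduli space $\mathcal{Y}^0$. The $36$ positive roots become the linear forms $d_i-d_j$, $d_i+d_j+d_k$ and $d_1+\dots+d_6$. The units on $\mathcal{Y}^0$ are Laurent monomials in these forms, so a weighting of the roots assigns a valuation to each unit. The Naruki fan is simplicial. Its rays are the indicator weightings of the $36$ roots, of type (a), and of the $40$ subsystems ${\rm A}_2^{\times3}$, of type (b). Its maximal cones form two $W({\rm E}_6)$-orbits. A cone (aaaa) is given by four orthogonal roots, and a cone (aaab) by a subsystem ${\rm A}_2^{\times3}$ together with one root in each factor. Over the field of complex power series with real exponents, every point of the fan comes from a cubic surface.

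After changing the marking, we may assume that $X$ lies over $a_1\alpha_1+a_2\alpha_2+a_3\alpha_3+a_4\alpha_4$ or over $a_1\alpha_1+a_2\alpha_2+a_3\alpha_3+b\,\Theta$. Here all coefficients are positive, the $a_i$ are distinct,
\[
\alpha_1=H-E_1-E_2,\quad \alpha_2=H'-E_2-E_3,\quad \alpha_3=H-E_3-E_4,\quad \alpha_4=H'-E_1-E_4,
\]
and $\,\Theta=\langle\alpha_1,H'-E_4-E_5\rangle\times\langle\alpha_2,E_1-E_2\rangle\times\langle\alpha_3,E_4-E_5\rangle$. We call $E_5,C_{135},C_{245}$ the {\em special lines}. They are the lines orthogonal to all $\alpha_i$.

\begin{lemma}\label{lem:sym}
The stabilizer of either cone in $W({\rm E}_6)$ permutes its rays of type {\rm (a)} in all possible ways. Each of its orbits of lines meets both $\{E_3,E_1,E_5\}$ and $\{G',G,C_{245}\}$. In type {\rm (aaaa)}, the lines $E_1$ and $E_3$ lie in the same orbit.
\end{lemma}

\begin{proof}
In a suitable plane model, four orthogonal roots are the four collinear triples among the six vertices of a complete quadrilateral. They are permuted by $S_4$. This group and the four reflections have two orbits of lines: the three diagonals, and the other $24$.

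With respect to $\Theta$, the lines are the weights of $(3,\bar3,1)\oplus(1,3,\bar3)\oplus(\bar3,1,3)$, that is, the edges of the graph $K_{3,3,3}$. The stabilizer of $\Theta$ has order $51840/40=6^4$, so it is the full automorphism group of this graph. The reflection in $\alpha_i$ swaps two vertices in the $i$th part. Mark the third one. The automorphisms preserving the set of marked vertices permute the parts arbitrarily, and they have three orbits of edges, given by the number of marked ends.

In both cases, the orbit of a line is thus determined by the number of roots $\alpha_i$ of the cone that are not orthogonal to it. For each of the two listed triples, these numbers are $2,2,0$ in type (aaaa) and $2,1,0$ in type (aaab).
\end{proof}

\begin{lemma}\label{lem:pair}
The tree $t$ has cherries $12$ and $34$, at distances $p$ and $r$ from its middle node. The tree $t'$ has the cherry $23$ at distance $q$ and a second cherry at distance $s$, where
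\[
\begin{array}{lll}
{\rm (aaaa)}: & \text{the second cherry is } 14, & (p,q,r,s)=(a_1,a_2,a_3,a_4),\\
{\rm (aaab)}: & \text{the second cherry is } 45, & (p,q,r,s)=(a_1+3b,\,a_2,\,a_3,\,3b).
\end{array}
\]
\end{lemma}

\begin{proof}
Three of the six points in $\PP^2$ have determinant $\pm(d_i-d_j)(d_i+d_j+d_k)(d_i-d_k)(d_j-d_k)$. The last two factors cancel in cross ratios of lines through the $k$th point. By equivariance, we may replace $x_i-x_j$ in any cross ratio by the product of the roots $E_i-E_j$ and $H-E_i-E_j$, up to sign. Hence $\val(x_i-x_j)$ is the total weight of these two roots, up to terms $\ell_i+\ell_j$ that do not affect the tree. The same holds for $y$ and $H'$. So each $\alpha_i$ contributes length $1$ to one cherry. For $t$, the subsystem $\Theta$ gives weight $2$ to the pair $12$ and weight $1$ to $34,35,45$. Taking $\ell=\frac12(1,1,-1,-1,-1)$ turns this into weight $3$ on $12$ alone. Likewise, $\Theta$ contributes length $3$ to the cherry $45$ of $t'$.
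\end{proof}

A {\em quartet} $ij|kl$ of a tree consists of two pairs of leaves whose connecting paths are disjoint. Its length is the distance between these paths. We record that
\begin{equation}\label{eq:quartet}
\text{a quartet of $t$ and a quartet of $t'$ that share a pair have different lengths.}
\end{equation}
In type (aaaa), the shared pairs are $15,25,35,45$, and one compares $p$ or $r$ with $q$ or $s$. In type (aaab), they are $12$ ($p$ or $p+r$ against $s$), $45$ ($p$ against $s$ or $q+s$) and $15$ ($r$ against~$q$).

\section{The 27 Trees}\label{sec:trees}

From now on, $X$ is generic, and $\chr\Bbbk\neq2$ in type (aaaa). The conics coplanar with a line $D$ cut out an involution of $D$. It acts on $T_D$ as an isometry, and it exchanges {\em conjugate} leaves, that is, lines which form a tritangent plane with $D$.

On $E_i$ we use the slope $dy/dx$ as a coordinate, so $B_i$ is at $0$ and $A_i$ is at $\infty$. Write $jk$ for the leaf $C_{ijk}$. The conjugate pairs are $\{A_i,G\}$, $\{B_i,G'\}$ and the three pairs $\{jk,lm\}$. Put $h_{jk}=\val(x_j-x_k)-\val(y_j-y_k)$. The slope of $C_{ijk}$ at the $i$th point is
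\[
\frac{(x_j-x_k)(y_i-y_j)(y_i-y_k)}{(y_j-y_k)(x_i-x_j)(x_i-x_k)},\qquad\text{with valuation}\quad \delta_i(jk)=h_{jk}-h_{ij}-h_{ik}.
\]
Adding $\ell_j+\ell_k$ to $h_{jk}$ only rescales the coordinate on $E_i$. By Lemma~\ref{lem:pair}, we may thus take the nonzero entries of $h$ to be $h_{12}=p$, $h_{23}=-q$, $h_{34}=r$, and $h_{14}=-s$ or $h_{45}=-s$. This gives Table~\ref{tab:slopes}. In type (aaaa), the rows $i=1,2,4$ are obtained from the row $i=3$ by the symmetry that cycles $1,2,3,4$ and exchanges $x$ with $y$.

\begin{table}[h]
\centering\small
$\begin{array}{cc|ll|ll|ll}
\text{type} & i & \multicolumn{6}{c}{jk:\ \delta_i(jk)}\\ \hline
{\rm (aaaa)} & 3 & 12:p+q & 45:-r & 14:-r-s & 25:q & 15:0 & 24:q-r\\
 & 5 & 12:p & 34:r & 13:0 & 24:0 & 14:-s & 23:-q\\ \hline
{\rm (aaab)} & 1 & 23:-p-q & 45:-s & 24:-p & 35:0 & 25:-p & 34:r\\
 & 2 & 13:q-p & 45:-s & 14:-p & 35:q & 15:-p & 34:q+r\\
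 & 3 & 12:p+q & 45:-r-s & 14:-r & 25:q & 15:0 & 24:q-r\\
 & 4 & 12:p & 35:s-r & 13:-r & 25:s & 15:s & 23:-q-r\\
 & 5 & 12:p & 34:r+s & 13:0 & 24:s & 14:s & 23:-q
\end{array}$
\caption{Valuations of the slopes on $E_i$, grouped in conjugate pairs\label{tab:slopes}}
\end{table}

Since the $a_i$ are positive and distinct, the table shows that
\begin{equation}\label{eq:slopes}
\delta_i(jk)\neq\delta_i(lm)\ \text{ for all conjugate pairs, except }\ \delta_5(13)=\delta_5(24)\ \text{ in type (aaaa).}
\end{equation}
To study the exception, choose coordinates in type (aaaa) with $x_5=y_5=\infty$ such that the other four points reduce to $(0,0),(0,1),(1,1),(1,0)$. If $u,v$ are the reductions of $x,y$, then
\begin{equation}\label{eq:diagonals}
C_{135}\ \text{ reduces to }\ \{v=u\},\qquad C_{245}\ \text{ reduces to }\ \{v=1-u\}.
\end{equation}

\begin{proposition}\label{prop:trees}
The ten marked points on each line are distinct, and the following hold.
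\begin{enumerate}
\item[\rm (a)] All nodes are trivalent, except for one $4$-valent node on each special line in type {\rm (aaaa)}. The leaves given by the other two special lines are attached at that node.
\item[\rm (b)] If $D$ is not special, then some edge of $T_D$ separates each leaf from its conjugate.
\item[\rm (c)] On each chamber, the labeled trees have a fixed shape, and their edge lengths are fixed linear functions of $p,q,r,s$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sym}, four cases suffice. The leaf $jk$ branches off the path from $A_i$ to $B_i$ at position $\delta_i(jk)$. In each case we find the subtree spanned by the six leaves $jk$, and then we locate $A_i$ and $B_i$ on it. The involution supplies $G$, $G'$ and the remaining edge lengths.

{\em The line $E_3$.} The six values are distinct. So the subtree is a caterpillar, and the involution reverses it. Now $B_3$ is attached to the leaf $12$, at distance $p$ from its node. Also, $A_3$ is attached at distance $s$ to the leaf $14$ in type (aaaa), and to the leaf $45$ in type (aaab). In the latter case $12$ and $45$ are conjugate, but $p\neq s$.

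{\em The line $E_1$ in type {\rm (aaab)}.} The table shows the cherry $\{34,35\}$, so its conjugate $\{25,24\}$ is a cherry too. The subtree is the caterpillar $(\{34,35\},45,23,\{24,25\})$, and the involution reverses it. The leaves $B_1$ and $A_1$ are attached to $34$ and $23$, at distances $r$ and $q$.

{\em The line $E_5$ in type {\rm (aaab)}.} The table shows the cherries $\{12,34\}$ and $\{13,23\}$, so $\{24,14\}$ is a third cherry. The leaf $B_5$ is attached to $12$ or $34$ at distance $|a_1-a_3|$, and $A_5$ is attached to $23$ at distance $q$.

{\em The line $E_5$ in type {\rm (aaaa)}.} There are cherries $\{12,34\}$ and $\{14,23\}$. Between them, $13$ and $24$ branch off at one point. By (\ref{eq:diagonals}) their slopes reduce to $1$ and $-1$, so this node is $4$-valent. The leaves $B_5$ and $A_5$ are attached to a leaf of the first and of the second cherry, at distances $|p-r|$ and $|q-s|$.

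In every case, $A_i,B_i,G,G'$ are attached at four distinct interior points of leaves of the subtree. All claims follow. For (b), take the middle edge of the caterpillar.
\end{proof}

\begin{remark}\label{rem:two}
If $\chr\Bbbk=2$, then the slopes $1$ and $-1$ in the last case agree. So $13$ and $24$ form a cherry or coincide, and no tree has a $4$-valent node. Thus the assertion on type (aaaa) fails, for instance over $\mathbb{Q}_2$. Surfaces of this type do exist there: any $x_i,y_i$ that span $t,t'$ will do. Indeed, $\mathcal{Y}^0$ is the complement in $M_{0,5}\times M_{0,5}$ of the five divisors on which a cross ratio of the $x_i$ equals the same cross ratio of the $y_i$. As $t$ and $t'$ share no quartet, the five equations have finite valuations that depend only on $t$ and $t'$.
\end{remark}

\section{Modification along a Line}\label{sec:mod}

Let $S_0$ consist of the $15$ lines $A_i,B_i,E_i$. For a set of lines $S\supseteq S_0$, let $U=U_S$ be the complement of these lines in $X$. We embed $U$ by a basis of its units modulo constants, and we write $\Sigma_S$ for its tropicalization. Thus $\Sigma_{S_0}=t\times t'$. The order of vanishing along $D\in S$ is a vector $e_D$ in the ambient space of $\Sigma_S$. These vectors have distinct directions. This is clear for $S_0$, where $e_{E_i}=e_{A_i}+e_{B_i}$, and the other $e_D$ form a basis for the kernel of the projection to the space of $\Sigma_{S_0}$. We write $U_w$ for the initial degeneration of $U$ at $w\in\Sigma_S$. Its tropicalization is the star of $\Sigma_S$ at $w$; see \cite[\S 3.3]{MS}.

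Put $M=\PP^1_\Bbbk\setminus\{0,1,\infty\}$, and let $u,v$ be coordinates on $M^2$. We call $S$ {\em tame} if all units on each $U_w$ are restrictions of monomials, and $\Sigma_S$ is a complex of pointed polyhedra such that $U_w$ is isomorphic to
\begin{itemize}
\item $\Gm^2$, in the interior of a $2$-cell;
\item $\Gm\times Z$ with $Z\subseteq M$ open, in the interior of a $1$-cell;
\item $M^2$, or $M_{0,5}=M^2\setminus\{v=u\}$, or $M_{0,5}\setminus\{v=1-u\}$ with $\chr\Bbbk\neq2$, at a vertex.
\end{itemize}
All weights are then $1$. The cells can be read off from the stars, so this is the unique coarsest polyhedral structure on $\Sigma_S$. The set $S_0$ is tame.

Let $S$ be tame, let $C\notin S$ be a line, and put $S'=S\cup\{C\}$. Since $S_0$ generates $\Pic(X)$, the curve $C\cap U$ has an equation $f\in K[U]$. The units of $U_{S'}$ are generated by $f$ and those of $U$. Let $T\subset\Sigma_S$ be the tropicalization of $C\cap U$, and let $C_w$ be its initial degeneration.

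\begin{lemma}\label{lem:mod}
Let $g(w)$ be the minimum of $\val f$ on the points of $U$ over $w$. The function $g$ is continuous and piecewise affine, and $\Sigma_{S'}$ is the union of its graph and the {\em wall} $\{(w,\tau):w\in T,\ \tau\geq g(w)\}$. The initial degeneration of $U_{S'}$ is $U_w\setminus C_w$ at $(w,g(w))$, and it is $C_w\times\Gm$ above that point. Near $w$, the function $g$ agrees, up to an affine function, with the analogous function for an equation $\bar f$ of $C_w$ in $U_w$.
\end{lemma}

\begin{proof}
The points of $U$ over $w$ form an affinoid. Give its algebra the quotient of the Gauss norm of the torus. The infimum defining this norm is attained, as ideals in Tate algebras are strictly closed \cite[\S 5.2.7]{BGR}. The reduction of the algebra is the domain $\Bbbk[U_w]$, so the norm is multiplicative. Let $\gamma$ be the resulting valuation of $f$, and let $\bar f\neq0$ be the reduction of a suitable scalar multiple of $f$. By multiplicativity, the ideal $\langle f\rangle$ reduces to $\langle\bar f\rangle$, so $\bar f$ defines $C_w$. The same argument applies to $U_{S'}=\{z=f\}\subset U\times\Gm$. At $(w,\tau)$, its equation reduces to $z=0$, to $z=\bar f$ or to $\bar f=0$, according as $\tau<\gamma$, $\tau=\gamma$ or $\tau>\gamma$. Hence $\gamma=g(w)$, and $\Sigma_{S'}$ and its initial degenerations are as stated. The claims on $g$ follow by taking the star of $\Sigma_{S'}$ at $(w,g(w))$.
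\end{proof}

When $C$ is $G$ or $G'$, we assume that $S$ contains some $C_{ijk}$. Then $\Pic(X)$ is generated by one line $E_i$ meeting $C$ and the lines of $S$ disjoint from $C$. For $C_{ijk}$, use $A_i,A_j,A_k,B_i,E_l,E_m$. For $G$, use the $B_i$ and one $C_{ijk}$, and similarly for $G'$. So the disjoint lines generate $C^\perp$, and every divisor of degree zero on the punctures of $C\cap U$ is cut out by a unit of $U$. Consequently, $T$ is an isometric copy of the subtree of $T_C$ spanned by the leaves in $S$, and the leaf $D$ has direction $e_D$. The curve $C_w$ is $\PP^1$ with one puncture for each branch of $T$ at $w$, and its units are restrictions of monomials.

A node $w$ of $T$ is {\em exceptional} if $\chr\Bbbk\neq2$, $U_w=M_{0,5}$, $C_w=\{v=1-u\}$, and the branches towards the punctures $u=1/2$ and $u=\infty$ are leaves. The next result is the key step.

\begin{proposition}\label{prop:step}
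Suppose that no node of $T$ lies in the interior of a $2$-cell, and that all nodes are trivalent, apart from at most one exceptional node. Then $T$ contains exactly one vertex $w_0$ of $\Sigma_S$. It is the exceptional node if there is one, and otherwise $U_{w_0}\cong M^2$. The set $S'$ is tame. The cells of $\Sigma_{S'}$ are the graphs over the cells of $\Sigma_S$ subdivided by $T$, together with one ray, flap or cone in the wall over each node, bounded edge or leaf of $T$.

If $T$ has $m$ bounded edges, then the numbers of vertices, edges and bounded cells grow by $m$, $2m$ and $m$. If $T$ has $\lambda$ leaves, then the number of rays grows by $2\lambda-2$, or by $2\lambda-5$ if there is an exceptional node.
\end{proposition}

\begin{proof}
For $w\in T$, let $\mu(w)$ be the sum of the outgoing slopes of $g$ along the branches of $T$ at $w$. As $T$ is balanced, adding an affine function to $g$ does not change $\mu(w)$.

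\smallskip
{\em Step 1: the numbers $\mu(w)$ add up to $1$.}
We claim that, far out on the leaf $D$, the slope of $g$ is $\ord_Df$. This claim does not depend on the choice of $f$. Near the point $C\cap D$, write $f=z^{\ord_Df}z'$, where $z$ and $z'$ are local equations of $D$ and $C$. On a small bidisc in these coordinates, the valuation of each unit of $U$ depends only on $\val z$. Fixing $z'\neq0$ shows that the slope is at most $\ord_Df$. For the converse, choose $j$ with $D\notin\{A_j,B_j,E_j\}$, put $x_j=y_j=\infty$, and let $f(x,y)$ be the polynomial that defines $C$. Along the leaf, $\val x$ and $\val y$ are bounded below, and hence so is $g$. This suffices unless $D$ is some $E_i$. In that case $\ord_Df=1$ and $f(x_i,y_i)=0$, while $\val(x-x_i)$ and $\val(y-y_i)$ have slope $1$. The claim follows. Since $\mathrm{div}(f)\cdot C=0$, we obtain
\begin{equation}\label{eq:sum}
\sum_{w\in T}\mu(w)\;=\;\sum_{D\in S}(\ord_Df)\,(D\cdot C)\;=\;-C^2\;=\;1.
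\end{equation}

{\em Step 2: the local models.}
By the Riemann--Hurwitz formula, three points have at least $d+2$ preimages under a separable map $\PP^1\to\PP^1$ of degree $d$. So every map $\Gm\to M$ is constant. Moreover, every non-constant map $M\to M$ has the form $u\mapsto\sigma(u)^n$, where $\sigma\in{\rm Aut}(M)=S_3$ and $n$ is $1$ or a power of $\chr\Bbbk$. In particular, it is onto. We deduce that $(U_w,C_w)$ is one of the following pairs. The slopes are those of the displayed equation $\bar f$.
\[
\begin{array}{c|l|c|c|c}
 & U_w & \bar f & \text{slopes} & \mu(w)\\ \hline
(1) & C_w\times Z,\ \ Z\subseteq\Gm\text{ open} & v-c,\ \ c\in Z & \text{all }0 & 0\\
(2) & M^2 & v-u^n & n,\,n,\,-n & n\\
(3) & M_{0,5},\ \chr\Bbbk=2 & v-u^2 & 2,\,2,\,-2 & 2\\
(4) & M_{0,5},\ \chr\Bbbk=2 & u+v-1 & 1,\,1,\,0 & 2\\
(5) & M_{0,5},\ w\text{ exceptional} & u+v-1 & 1,\,1,\,0,\,-1 & 1
\end{array}
\]
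Indeed, let $w$ be non-exceptional, so that $C_w$ is $\Gm$ or $M$. Inside a $2$-cell, $w$ is not a node, so $C_w$ is a translated subtorus and we have (1). Inside a $1$-cell, we have (1) if $C_w\to Z$ is constant. If it is not, then $Z=M$ and $C_w\to Z$ is an $n$th power. The units of $C_w$ have rank $2$, and they are generated by $n$th powers and one further element. Hence $n=1$. So $C_w$ is the graph of a unit on $M$, and a change of coordinates gives (1) again.

At a vertex we have $C_w\cong M$. If $u$ or $v$ is constant on $C_w$, then $C_w$ is an entire fiber of $M^2$. It meets the diagonal, so $U_w=M^2$ and we have (1). Otherwise one of the two coordinates is separable on the embedded curve $C_w$, say $u$, and $C_w=\{v=\sigma(u)^n\}$. For $U_w=M^2$ this is (2). For the other vertices, all fixed points of $u\mapsto\sigma(u)^n$ must lie in $\{0,1,\infty\}$. If $n>1$, there are $n+1$ distinct fixed points, which forces (3). If $n=1$, then $\sigma$ must be a transposition, say $1-u$. It fixes $1/2$ unless $\chr\Bbbk=2$, and this gives (4).

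\smallskip
{\em Step 3: the new surface.}
By (\ref{eq:sum}), exactly one point $w_0$ is not of type (1). It has type (2) with $n=1$, or type (5). At a point of type (1), all branches of $T$ follow $1$-cells if $Z\neq\Gm$, and none does if $Z=\Gm$. So this alternative is constant on each component of $T\setminus\{w_0\}$. All branches at $w_0$ enter the interiors of $2$-cells, except for the two distinguished leaves at an exceptional node. Those contain no further node, so they are rays of $\Sigma_S$, and along them $Z$ loses one point. At all other $w\neq w_0$ we get $Z=\Gm$. Such a point $w$ is not a vertex, and $U_w\setminus C_w\cong C_w\times M$. Lemma~\ref{lem:mod} now shows that $S'$ is tame, with the stated cells.

Each of the $m$ nodes other than $w_0$ is a new vertex. It divides a $1$-cell and so adds one edge. Each of the $m$ bounded edges of $T$ is a new edge. It divides a pointed $2$-cell and so adds one bounded cell. The leaves and the wall add no bounded faces. In the trivalent case, the new rays are the $\lambda$ leaves and the vertical rays over the $\lambda-2$ nodes. In the exceptional case there is one node fewer, and two of the leaves are old rays.
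\end{proof}

\section{Tropical Cubic Surfaces and their Cells}\label{sec:cells}

Starting from $S_0$, we remove $C_{135}$, then the eight non-special lines $C_{ijk}$, and finally the three lines $G$, $G'$, $C_{245}$ in any order.

\begin{lemma}\label{lem:hyp}
Proposition~\ref{prop:step} applies in all twelve steps. An exceptional node occurs exactly for $C_{245}$ in type {\rm (aaaa)}.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:trees}(a), the tree $T$ is trivalent in all other cases. In type (aaaa), consider the vertex of $t\times t'$ given by the two middle nodes. By (\ref{eq:diagonals}), the first step changes its initial degeneration from $M^2$ to $M_{0,5}$. Later trivalent trees avoid this vertex, by Proposition~\ref{prop:step}. The line $C_{245}$ reduces to $\{v=1-u\}$ there, so this is its $4$-valent node. The branches $u=1/2$ and $u=\infty$ are the leaves $C_{135}$ and $E_5$. Hence the node is exceptional.

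It remains to show that no node $w$ lies inside a $2$-cell. We use the following test. Suppose that $C$ is a section of a conic bundle, and that $w$ is the median of three leaves which lie in three singular fibers consisting of lines in $S$. Then the conic bundle reduces to a non-constant map $U_w\to M$, so $U_w\not\cong\Gm^2$.

\smallskip
{\em The lines $G$ and $G'$.} We treat $G$; for $G'$, exchange $A$ with $B$. The conjugate pairs of leaves are $\{A_i,E_i\}$. By Proposition~\ref{prop:trees}(b), two of the branches at $w$ have no index in common, and the third contains all five indices. So $w$ is the median of three leaves with distinct indices $\{i,j,k\}\neq\{2,4,5\}$. According to the number of leaves $A$ among them, we use the fibers in one of the rows
\[
\begin{array}{lll}
E_i+B_i, & E_j+B_j, & E_k+B_k,\\
A_i+B_l, & E_j+C_{ijl}, & E_k+C_{ikl},\\
A_i+B_j, & A_j+B_i, & E_k+C_{ijk},\\
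A_i+C_{jkl},\quad & A_j+C_{ikl},\quad & A_k+C_{ijl}.
\end{array}
\]
At least one of the two choices of $l$ avoids $C_{245}$. So the test applies.

\smallskip
{\em The lines $C=C_{ijk}$.} Let $T_0\subseteq T$ be spanned by the seven leaves $E_i,E_j,E_k,A_l,A_m,B_l,B_m$. The coordinates $x$ and $y$ identify $t$ and $t'$ with subtrees of $T_0$. Both contain the tripod spanned by $E_i,E_j,E_k$. By (\ref{eq:quartet}), a leaf $A$ and a leaf $B$ never branch off this tripod at the same point. So $T_0$ consists of $t$ and $t'$ glued along the tripod. Each node of $T_0$ is a node of $t$ or $t'$, and the test applies with $x$ or $y$. Note that $T_0$ embeds in $t\times t'$. Both coordinates vary along the tripod, and only one varies elsewhere.

The other possible leaves of $T$ are $C_{ilm},C_{jlm},C_{klm}$, the conjugates of $E_i,E_j,E_k$. No edge of $T_C$ cuts off a set consisting of two or three of these leaves. Otherwise its conjugate would cut off two or three of the $E$'s, and $t$ and $t'$ would share a cherry. So at any remaining node $w$, a single leaf, say $C'=C_{ilm}$, is attached to an edge of $T_0$.

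Suppose that $w$ lies inside a $2$-cell. That cell is parallel to $e_{C'}$, so the points of $T_0$ near $w$ can be moved in the direction $e_{C'}$ within $\Sigma_S$. By Lemma~\ref{lem:mod} for $S_0$ and $C'$, the tropicalizations of $C$ and $C'$ in $t\times t'$ share a segment. Say the first coordinate varies along it. The tripods $ijk$ and $ilm$ cover $t$. So, after shrinking, the segment lies on the tripod of one of the two curves. Then both coordinates vary, and it lies on the tripods of both. Put $x_i=y_i=\infty$. Now $C$ and $C'$ are graphs of affine maps, and points of $t$ and $t'$ are discs in $K$. The two maps send some disc to the same disc, so their slopes have the same valuation: $\delta_i(jk)=\delta_i(lm)$. By (\ref{eq:slopes}), we have $C=C_{245}$ and $C'=C_{135}$ in type (aaaa). But then $w$ is the exceptional node, which is a vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
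The claims on leaves and nodes are in Proposition~\ref{prop:trees}. By Lemma~\ref{lem:mod}, each $\Sigma_{S'}$ deformation retracts onto a copy of $\Sigma_S$. Since $t\times t'$ is contractible, so is $\trop(X^0)$.

\smallskip
{\em The face numbers.}
The product $t\times t'$ has $9$ vertices, $12$ edges, $4$ bounded cells and $30$ rays. Among the $135$ pairs of meeting lines, $30$ lie in $S_0$. Each of the other $105$ pairs gives one leaf in one of the twelve steps. So the numbers $m$ add up to $105-3\cdot12=69$ in type (aaab), and to $68$ in type (aaaa). Proposition~\ref{prop:step} yields $(78,150,73)$ and $(77,148,72)$. The number of rays is $30+2\cdot105-24=216$, respectively $213$.

If the line $D$ is removed last, then the cells that are unbounded in the direction $e_D$ are those in its wall. There is one ray, flap or cone for each node, bounded edge or leaf of $T_D$. This applies to $G$, $G'$ and $C_{245}$, and hence to all lines, by Lemma~\ref{lem:sym}. The $27$ trees have $27\cdot8=216$ nodes, respectively $213$. So every ray has one of the directions $e_D$, and every unbounded $2$-cell lies in a wall. A flap lies in one wall, and a cone lies in two. Thus there are $27\cdot10/2=135$ cones, and there are $27\cdot7=189$ flaps, respectively $186$.

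\smallskip
{\em The trees determine the surface.}
As coordinates we choose conic bundles $X\to\PP^1$ with singular fibers over $0,1,\infty$. For $S_0$ these are eight M\"obius transforms of $x$ and $y$. As the equation $f$ of $C_{ijk}$, respectively $G$, we take the bundle whose fibers over $0,1,\infty$ are
\[
C_{ijk}+E_k,\ \ A_i+B_j,\ \ A_j+B_i,\qquad\text{respectively}\qquad G+E_5,\ \ B_1+C_{234},\ \ B_2+C_{134},
\]
and similarly for $G'$. The $27$ trees determine the valuation of each coordinate along each line. If the coordinate is not constant on the line, this holds because it takes the values $0,1,\infty$ only at marked points. If it is constant, then its value is $0$, $1$, $\infty$, or a cross ratio of four singular fibers, which can be read off from any line that is a section. So the trees determine $\Sigma_{S_0}$, and they determine the position of $T$ in each step. By induction, it remains to recover $g$ from $\Sigma_S$ and $T$. This function has three properties:
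\begin{enumerate}
\item[(i)] It is affine with integer slopes on each cell of $\Sigma_S$ subdivided by $T$, and its graph and the wall together are balanced with weights $1$.
\item[(ii)] It lifts each ray of direction $e_D$ to a ray of direction $e_D$.
\item[(iii)] It vanishes on the rays along which the valuation of the unit $1-f$ increases.
\end{enumerate}
For (ii), note that each ray at each stage is the image of a ray of $\trop(X^0)$, so it has one of the distinct directions $e_D$. If two functions satisfy (i) and (ii), then their difference $\varphi$ is bounded, and the graph of $\varphi$ is balanced with positive weights. Suppose that $\varphi$ is not constant on some $2$-cell. Then $\varphi$ and a suitable coordinate map this graph to $\R^2$ with positive degree, hence onto $\R^2$. This is a contradiction. So $\varphi$ is constant, and (iii) fixes the constant.

\smallskip
{\em There are only two types.}
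By Proposition~\ref{prop:trees}(c) and the previous step, each $\Sigma_S$ depends only on the point in the chamber, and not on $X$ or $K$. We claim that, as this point varies, $\Sigma_S$ keeps its combinatorial type and the directions of its cells, while its vertices move continuously. This is clear for $S_0$. Assume it for $S$. The tree $T$ also moves continuously, with fixed shape and directions. All its nodes lie in the $1$-skeleton, and exactly one is at a vertex. It is a closed condition that a given node is at a given vertex. The chamber is connected, so it is always the same node and the same vertex. The other nodes therefore stay inside fixed $1$-cells, and they cannot pass each other because $T$ is embedded. Hence the subdivision of $\Sigma_S$ by $T$ has constant type.

Since $\Sigma_S$ is contractible, the slopes of $g$ at one point of the chamber integrate to a function at any other point of the chamber. That function satisfies (i) and (ii), so it equals $g$ up to a constant. Thus the slopes of $g$ are constant, and by (iii) its values vary continuously. This proves the claim for $S'$. Finally, the chambers form two $W({\rm E}_6)$-orbits by Lemma~\ref{lem:sym}, and the face numbers distinguish the two resulting types.
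\end{proof}

We close with a by-product and a question. Each trivalent step turns one vertex with link $K_{3,3}$ into a vertex whose link is the Petersen graph, and all new vertices have link $K_{3,3}$. So a surface of type (aaab) has $12$ Petersen vertices and $66$ vertices with link $K_{3,3}$. A surface of type (aaaa) has $10$ and $66$ of these, and one vertex whose star is the Bergman fan of the non-Fano matroid. We have not treated the $22$ degenerate cases in \cite[Table 1]{RShS}. It would be interesting to derive them too from (\ref{eq:sum}), by extending the list of local models to nodes of higher valence.

\end{document}
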